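\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\Fp}{\F_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Sbar}{\overline{\mathcal S}{}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\m}{\mathfrak m}
\newcommand{\rbar}{\overline r}
\newcommand{\rhobar}{\overline\rho}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\FL}{\operatorname{FL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Dst}{\mathrm D_{\mathrm{st}}}
\newcommand{\Tcris}{\mathrm T^*_{\mathrm{cris}}}
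\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{iprop}[ithm]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lm}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[equation]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Mod $p$ local-global compatibility for $\GL_3$]{A short proof of mod $p$ local-global compatibility for $\GL_3$ in the ordinary case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rbar$ be an irreducible automorphic three-dimensional mod $p$ Galois representation of a CM field in which $p$ splits completely. At a place above $p$ where $\rbar$ is upper-triangular, maximally non-split and generic, Herzig, Le and Morra computed the Fontaine--Laffaille invariant of $\rbar$ from the action of $\GL_3(\Qp)$ on mod $p$ automorphic forms, assuming that a certain Hecke module is free. We give a short proof of their theorem. It keeps their genericity condition and needs neither the freeness assumption nor any Taylor--Wiles hypothesis.
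\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and statement of main results}\label{sec:statement}

A Hecke eigenspace of mod $p$ automorphic forms is expected to determine the corresponding Galois representation at $p$, extension classes included. The first result of this kind for $\GL_3$ is due to Herzig, Le and Morra \cite{HLM}. The purpose of this paper is to give a simpler proof of it.

Let $F$ be a CM field in which $p$ splits completely, with maximal totally real subfield $F^+\ne\Q$. Fix a place $w|p$ of $F$ and let $v=w|_{F^+}$. Let $\F$ be a finite field of characteristic $p$ and let $\rbar:G_F\to\GL_3(\F)$ be continuous and absolutely irreducible. We assume that $\rhobar=\rbar|_{G_{F_w}}$ is upper-triangular, with
\[
\rhobar|_{I_{\Qp}}\cong\begin{pmatrix}\omega^{a+1}&*&*\\&\omega^{b+1}&*\\&&\omega^{c+1}\end{pmatrix},
\qquad a-b>2,\quad b-c>2,\quad a-c<p-3,
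\]
and that $\rhobar$ is maximally non-split, that is, it has only one $G_{\Qp}$-stable full flag. Such a representation is determined by its diagonal characters and one further invariant $\FL(\rhobar)\in\mathbb P^1(\F)$, recalled in \S\ref{sec:FL}.

The global setting is that of \cite{HLM} and is recalled in \S\ref{sec:forms}. It provides a space $S(U^v,V')$ of mod $p$ automorphic forms on a definite unitary group, with infinite level at $v$, and a maximal ideal $\m_{\rbar}$ of the Hecke algebra $\T^{\cP}$ away from $p$. We assume that $\rbar$ is automorphic: the smooth $\GL_3(\Qp)$-representation
\[
\pi=S(U^v,V')[\m_{\rbar}]
\]
is non-zero. For $\nu\in\Z^3$ let $\pi^\nu$ be the subspace on which the Iwahori subgroup acts by the character $\nu$. It carries the usual operators $U_1,U_2$ (\S\ref{sec:Up}). Put
\begin{gather*}
u(x,y,z)=\sm{1&x&y\\&1&z\\&&1},\qquad w_0=\sm{&&1\\&1&\\1&&},\qquad \Pi=\sm{&1&\\&&1\\p&&},\\
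S=\sum_{x,y,z\in\Fp}x^{p-(a-c)}z^{p-(a-b)}\,u(x,y,z)w_0,\\
S'=\sum_{x,y,z\in\Fp}x^{p-(b-c)}z^{p-(a-c)}\,u(x,y,z)w_0.
\end{gather*}

\begin{ithm}[\S\ref{sec:proof}]\label{thm:main}
Assume that $\FL(\rhobar)\notin\{0,\infty\}$. Then $\pi^{(-b,-c,-a)}$ is non-zero and is killed by $U_1$ and $U_2$. The operators $S$ and $S'\circ\Pi$ map it injectively into $\pi^{(-c-1,-b,-a+1)}$, and on it they satisfy
\[
S'\circ\Pi=(-1)^{a-b}\cdot\frac{b-c}{a-b}\cdot\FL(\rhobar)\cdot S.
\]
Consequently the $\GL_3(\Qp)$-representation $\pi$ determines $\FL(\rhobar)$.
\end{ithm}

This contains the main theorem of \cite{HLM}, proved in \S4.5 of that paper. There the maps are considered on the common kernel of $U_1$ and $U_2$, and it is assumed in addition that the dual of a space of integral automorphic forms is free over its Hecke algebra. That assumption is verified in \cite[\S5]{HLM} by patching, under further hypotheses.

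The result of \cite{HLM} follows work of Breuil--Diamond \cite{BD} on $\GL_2$. It was extended to non-ordinary representations in \cite{LMP}, to unramified extensions of $\Qp$ in \cite{Enns}, and to $\GL_n(\Qp)$ in \cite{PQ}. The most general result we know is that of Le, Le Hung, Morra, Park and Qian \cite{LLMPQ}, who recover any sufficiently generic Fontaine--Laffaille representation using moduli stacks of Galois representations. Their theorem has no freeness assumption, but it requires Taylor--Wiles hypotheses and, for $\GL_3$, a $15$-generic weight.

\subsection{Methods used}

As in \cite{BD} and \cite{HLM}, we lift to a principal series type, express $\FL(\rhobar)$ through a Frobenius eigenvalue, and apply classical local-global compatibility. We simplify three parts of this argument.

The first is the Galois side. We do not classify Breuil modules or strongly divisible modules, and we put no Frobenius matrix of a lift into normal form. The invariant is read off from the vanishing of one $2\times2$ minor of a Kisin module. This works equally well in a family.

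\begin{ithm}[Thm.\ \ref{thm:galois}]\label{intro:galois}
Assume that $\FL(\rhobar)\ne\infty$. Consider a lift of $\rhobar^\vee$ to a reduced finite flat local ring $\T$, as in \S\ref{sec:eigenvalues}, with Hodge--Tate weights $0,1,2$ and inertial type $\wt\omega^{-a}\oplus\wt\omega^{-b}\oplus\wt\omega^{-c}$. Then the Frobenius eigenvalue belonging to $\wt\omega^{-b}$ equals $p\gamma$ for some $\gamma\in\T$ that reduces to $\FL(\rhobar)$.
\end{ithm}

Taking $\T$ to be the Hecke algebra, we get the identity of Theorem~\ref{thm:main} on the whole lattice of integral forms. No eigenvector has to be lifted, so freeness is not needed.

The second is weight elimination. For this \cite{HLM} use a separate analysis of Breuil modules for types of niveau two, followed by weight cycling. We use only principal series types. The delicate weight, whose presence depends on the value of $\FL(\rhobar)$, is excluded by the divisibility by $p$ in Theorem~\ref{intro:galois} (Proposition~\ref{prop:hecke}).

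The third is the study of $S$ and $S'$. Both factor into rank one operators, which reduces their comparison to the binomial theorem. Their non-vanishing comes from the next statement.

\begin{iprop}[Prop.\ \ref{prop:nonvanishing}]
Let $V$ be a representation of $\GL_3(\Fp)$ over $\F$ with socle $F(-c-1,-b,-a+1)$, generated by a vector $\xi\in V^{(-b,-c,-a)}$. Then $S\xi$ is a non-zero element of $V^{(-c-1,-b,-a+1)}$.
\end{iprop}

To prove it we represent $S\xi$ by a monomial on the flag variety and differentiate. Of the structure of the principal series we use only its Jordan--H\"older factors and its socle.

We do not reprove the other results of \cite{HLM}, such as the freeness theorem or the results on Serre weights when $\FL(\rhobar)\in\{0,\infty\}$.

\subsection{Acknowledgements}

Several ideas below come from earlier work. The operators $S$, $S'$, the choice of type, and the case $\T=\cO$ of Theorem~\ref{intro:galois} are due to \cite{HLM}. We also take from \cite{HLM} the use of polynomial functions inside a principal series, the use of $U_1,U_2$ to discard constituents, and the device of placing a lower alcove weight in two principal series.

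Describing a tame potentially crystalline representation by minors of a Frobenius matrix is the point of view of \cite{CL} and \cite{LLLM}. Lemma~\ref{lm:lattice} is an elementary variant of the triviality of the Kisin variety in \cite{LLLM}. Normalized Frobenius eigenvalues are treated as functions on families in \cite{LLMPQ}, which is the work closest to Theorem~\ref{intro:galois}. The relation between $U_p$-operators and intertwining operators of lattices is exploited in \cite{Le}. The commutation rule \eqref{eq:commute} is classical in the theory of harmonic polynomials.

\subsection{Notation}

Let $E/\Qp$ be a finite extension with ring of integers $\cO$, uniformizer $\varpi_E$ and residue field $\F$. The cyclotomic character $\varepsilon$ has Hodge--Tate weight $-1$ and reduction $\omega$. Teichm\"uller lifts are written $[x]$ for elements of $\Fp$ and $\wt\omega$ for $\omega$. Uniformizers correspond to geometric Frobenius elements. Fix $\varpi$ with $\varpi^{p-1}=-p$, and put $L=\Qp(\varpi)$ and $\Delta=\Gal(L/\Qp)$.

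Let $K=\GL_3(\Zp)$ and $\Gamma=\GL_3(\Fp)$. Let $B\subset\GL_3$ be the upper-triangular subgroup, $I\subset K$ the preimage of $B(\Fp)$, and $I_1$ its pro-$p$ Sylow subgroup. A triple $\nu\in\Z^3$ gives the character $g\mapsto\prod[g_{ii}]^{\nu_i}$ of $B(\Fp)$, hence of $I$. We write $V^\nu$ for its eigenspace in a representation $V$ of $\Gamma$ or $K$. We call $\nu$ \emph{regular} if its entries are distinct modulo $p-1$. We write $\nu\sim\nu'$ if $\nu$ is congruent modulo $p-1$ to a permutation of $\nu'$. The simple reflections $s_1,s_2$ are identified with permutation matrices. Throughout,
\begin{gather*}
\eta=(-c,-b,-a),\qquad \chi=s_1\eta=(-b,-c,-a),\qquad \chi'=s_2\eta=(-c,-a,-b),\\
\theta=(1,0,-1),\qquad\mu=\eta-\theta,\qquad k=a-b,\qquad l=b-c,\qquad d=p-k-l.
\end{gather*}
The inequalities on $a,b,c$ imply that
\begin{equation}\label{eq:generic}
\text{the nine integers $\eta_i-1,\ \eta_i,\ \eta_i+1$ are distinct modulo $p-1$.}
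\end{equation}

\section{The local Galois side}

This section proves Theorem~\ref{intro:galois} and restricts the principal series types in which $\rhobar^\vee$ can be lifted.

\subsection{The Fontaine--Laffaille invariant}\label{sec:FL}

We recall the definition from \cite[\S2.1]{HLM}. By \cite[Lemma 3.1.5]{GG} we have $\rhobar\otimes\omega^{-c}\cong\Tcris(M)$, where $\Tcris$ is the contravariant functor of \cite{FL} and $M$ is a Fontaine--Laffaille module over $\F$ with weights $m_j=1-c-\eta_j$. The flag of $\rhobar$ gives submodules $M_1\subset M_2\subset M_3=M$. Choose a generator $x_j$ of the line $M_j\cap\Fil^{m_j}M$ and write $\phi_{m_j}(x_j)=\sum_i\Phi_{ij}x_i$. The matrix $\Phi$ is invertible and upper-triangular, and $\Phi_{12}\Phi_{23}\neq0$ because $\rhobar$ is maximally non-split. By definition
\begin{equation}\label{eq:FL}
\FL(\rhobar)=\Phi_{22}-\frac{\Phi_{12}\Phi_{23}}{\Phi_{13}},
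\end{equation}
with value $\infty$ when $\Phi_{13}=0$.

\subsection{Kisin modules}\label{sec:kisin}

Let $\varphi$ and $\Delta$ act $\cO$-linearly on $\cO[[u]]$ by $\varphi(u)=u^p$ and $g(u)=\wt\omega(g)u$. Put $t=u^{p-1}$. The matrix $C$ of a $\varphi$-semilinear map in a basis $(e_j)$ is defined by $\varphi(e_j)=\sum_iC_{ij}e_i$.

For $A=\cO$ or $\F$, a \emph{Kisin module} over $A$ will mean a finite free $A[[u]]$-module with commuting semilinear actions of $\varphi$ and $\Delta$, such that $CC'=(t+p)^2$ for some matrix $C'$ over $A[[u]]$. It has a basis of $\Delta$-eigenvectors, since $\Delta$ is cyclic of order $p-1$.

Choose compatible $p^n$-th roots $\varpi_n$ of $\varpi$, and let $G_\infty$ be the absolute Galois group of $\bigcup_n\Qp(\varpi_n^{p-1})$. The field of norms identifies $G_\infty$ with $G_{\Fp((t))}$. Fontaine's functor $D$ \cite{Fontaine} is exact and covariant. It sends a finitely generated $\cO$-module $W$ with continuous $G_\infty$-action to an \'etale $\varphi$-module over the $p$-adic completion of $\cO[[u]][1/u]$, with a commuting semilinear action of $\Delta$. If $\varpi_EW=0$, then $D(W)=(W\otimes_{\Fp}\Fp((u))^{\mathrm{sep}})^{G_{\Fp((u))}}$.

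We use two general results. Appendix~\ref{sec:appendix} matches our formulations with the references. The first is from \cite[\S\S1.2, 1.3, 2.1]{Kisin}.

\begin{thm}[Kisin]\label{thm:kisin}
Let $W$ be a stable $\cO$-lattice in a representation of $G_{\Qp}$ that is semistable over $L$, with Hodge--Tate weights $h_i\in[0,2]$. Then $D(W)$ is the base change of a Kisin module $\fM(W)\subset D(W)$ over $\cO$, functorial in $W$, with the following properties.
\begin{enumerate}
\item[(i)] The module $(\fM(W)/u)[1/p]$ is isomorphic to $\Dst(W)=(\mathrm B_{\mathrm{st}}\otimes_{\Zp}W)^{G_L}$, compatibly with $\varphi$ and $\Delta$.
\item[(ii)] Over $\cO[[u]][1/p]$ the matrix of $\varphi$ has elementary divisors $(t+p)^{h_i}$.
\end{enumerate}
\end{thm}

The second is the comparison with Fontaine--Laffaille theory \cite[\S\S4--5]{Breuil}.

\begin{prop}\label{prop:FL}
Let $M$ be a Fontaine--Laffaille module over $\F$ with weights $m_j\in[0,p-2]$, and let $\Phi$ be the matrix of $(\phi_{m_j})_j$ in a basis adapted to the filtration. Then $D(\Tcris(M)^\vee)$ has a basis of $\Delta$-invariant vectors in which $\varphi$ has matrix $\diag(t^{m_j})\Phi$.
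\end{prop}

Call an $\F[[u]]$-lattice $\Lambda\subset D(\rhobar^\vee)$ \emph{good} if it is a Kisin module and every character of $\Delta$ in $\Lambda/u\Lambda$ is one of the $\omega^{\eta_i}$. We put no condition on multiplicities.

\begin{lm}\label{lm:lattice}
There is exactly one good lattice. It has a basis $\overline e_1,\overline e_2,\overline e_3$, with $\Delta$ acting on $\overline e_j$ by $\omega^{\eta_j}$, in which the matrix $\overline C$ of $\varphi$ is given by
\[
\overline C_{ij}=t\,u^{\eta_j-\eta_i}\,\Phi_{ij}.
\]
Both $\overline C$ and $t^2\overline C{}^{-1}$ are divisible by $u$.
\end{lm}

\begin{proof}
Twisting a representation by $\omega^{-c}$ multiplies the matrix of Proposition~\ref{prop:FL} by $t^c$. After conjugating by the constant matrix $\Phi$, we get a $\Delta$-invariant basis of $D(\rhobar^\vee)$ in which $\varphi$ has matrix $\Phi\diag(t^{1-\eta_j})$. Multiply its $j$-th vector by $u^{\eta_j}$ to obtain $\overline e_j$. This gives $\overline C$, and $t^2\overline C{}^{-1}$ has the same form with $\Phi^{-1}$ in place of $\Phi$. Both are divisible by $u$ because $|\eta_j-\eta_i|<p-1$. So the $\overline e_j$ span a good lattice.

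Now take two good lattices, with bases of $\Delta$-eigenvectors and Frobenius matrices $C_1,C_2$. Let $Y$ express the second basis in terms of the first, and let $n$ be the least $u$-adic valuation of an entry of $Y$. We have
\[
t^2\varphi(Y)=(t^2C_1^{-1})\,Y\,C_2,
\]
so $2(p-1)+pn\ge n$, that is, $n\ge-2$. The action of $\Delta$ shows that $n$ is congruent modulo $p-1$ to some $\eta_i-\eta_j$. By \eqref{eq:generic} this excludes $-1$ and $-2$. Hence $Y$ is integral, and by symmetry so is $Y^{-1}$.
\end{proof}

\subsection{Frobenius eigenvalues}\label{sec:eigenvalues}

\begin{df}
A \emph{lift of type $\nu$} is a lift $W$ of $\rhobar^\vee$ to $\cO$ that is semistable over $L$, has Hodge--Tate weights $0,1,2$, and satisfies $\Dst(W)\cong\bigoplus_i\wt\omega^{\nu_i}$ as a representation of $\Delta$. If $\nu$ is regular, $\alpha(\nu_i)$ denotes the eigenvalue of $\varphi$ on the line $\wt\omega^{\nu_i}$.
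\end{df}

Let $\T$ be a local $\cO$-subalgebra of finite index in $\cO^n$, with maximal ideal $\m_\T$. Let $W$ be a lift of $\rhobar^\vee$ to $\T$ whose $n$ specializations are lifts of type $\eta$. We regard each $\alpha(\eta_i)$ as an element of $E^n=\T[1/p]$.

\begin{thm}\label{thm:galois}
We have $p^2/\alpha(\eta_i)\in\m_\T$ for all $i$. If $\FL(\rhobar)\ne\infty$, then $\alpha(-b)/p$ lies in $\T$ and reduces to $\FL(\rhobar)$ modulo $\m_\T$.
\end{thm}

\begin{proof}
View $W$ as an $\cO$-lattice of rank $3n$. The ring $\T$ acts on $\fM=\fM(W)$ by functoriality. We first show that $\fM$ is free over $\T[[u]]$.

Choose ideals $\T=J_0\supset J_1\supset\dots\supset J_n=\varpi_E\T$ with one-dimensional quotients, so that $J_1=\m_\T$. Choose $\tau_r\in J_r\setminus J_{r+1}$. The $\tau_r$ form an $\cO$-basis of $\T$, and multiplication by $\tau_r$ identifies $W/\m_\T W=\rhobar^\vee$ with $J_rW/J_{r+1}W$. The filtration of $D(W/\varpi_E)$ by the $D(J_rW/\varpi_EW)$ induces a filtration on the lattice $\fM/\varpi_E$. Its graded pieces are lattices
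\[
\Lambda_r\subset D(J_rW/J_{r+1}W)\cong D(\rhobar^\vee).
\]
Each $\Lambda_r$ is good. Indeed, in an adapted basis the matrix of $\varphi$ and $t^2$ times its inverse are integral and block triangular, and $\Lambda_r/u$ is a subquotient of $\fM/(\varpi_E,u)$. So $\Lambda_r=\tau_r\Lambda_0$ by Lemma~\ref{lm:lattice}. Lift the basis $(\overline e_j)$ of $\Lambda_0$ to $\Delta$-eigenvectors $e_j\in\fM$. By Nakayama's lemma the $\tau_re_j$ form an $\cO[[u]]$-basis of $\fM$. Thus $e_1,e_2,e_3$ is a $\T[[u]]$-basis, and the matrix $C$ of $\varphi$ in this basis reduces to $\overline C$ modulo $\m_\T$.

The group $\Delta$ acts on $C_{ij}$ by $\wt\omega^{\eta_j-\eta_i}$. Hence $C(0)$ is diagonal, and its entries are the $\alpha(\eta_i)$ by Theorem~\ref{thm:kisin}(i). The matrix $(t+p)^2C^{-1}$ has entries in $\T[[u]]$ and reduces to $t^2\overline C{}^{-1}$. Setting $u=0$ gives the first assertion.

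The action of $\Delta$ also lets us write
\[
C_{ij}=t\,u^{\eta_j-\eta_i}B_{ij}(t)\quad(i<j),\qquad C_{22}=\alpha(-b)+tB_{22}(t),
\]
where $B_{ij}\in\T[[t]]$ reduces to the constant $\Phi_{ij}$. By Theorem~\ref{thm:kisin}(ii), each specialization of $C$ has rank one at $u=\varpi$. So $C_{12}C_{23}=C_{13}C_{22}$ at that point, where $t=-p$. With $\beta_{ij}=B_{ij}(-p)\in\T$ this equation reads
\[
\beta_{13}\,\alpha(-b)=p\,(\beta_{13}\beta_{22}-\beta_{12}\beta_{23}).
\]
If $\FL(\rhobar)\ne\infty$, then $\beta_{13}$ is a unit, and \eqref{eq:FL} gives the second assertion.
\end{proof}

\subsection{Elimination of Galois types}

\begin{prop}\label{prop:types}
If $W$ is a lift of type $\nu$, then $\nu\sim\eta$ or $\nu\sim\mu$. In the second case $\alpha(\mu_1),\alpha(\mu_2),\alpha(\mu_3)$ have $p$-adic valuations $0,1,2$ respectively.
\end{prop}

\begin{proof}
Since $\overline C$ is triangular, the basis $(\overline e_j)$ defines a flag of $D(\rhobar^\vee)$ stable under $\varphi$ and $\Delta$. Intersect it with $\fM(W)/\varpi_E$. The $j$-th graded piece is generated by $u^{\delta_j}\overline e_j$ for some $\delta_j\in\Z$. On this generator $\Delta$ acts by $\omega^{\eta_j+\delta_j}$ and $\varphi$ acts by $\Phi_{jj}t^{1+\delta_j}$. Thus $\nu\sim\eta+\delta$, and we may assume that $\delta\ne0$.

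Let $C$ be a Frobenius matrix of $\fM(W)$. Both $C$ and $(t+p)^2C^{-1}$ are integral, so $|\delta_j|\le1$. The determinant of $C$ is a unit times $(t+p)^3$, so $\sum\delta_j=0$. Hence the $1+\delta_j$ are $0,1,2$ in some order, and neither $C(0)$ nor $p^2C(0)^{-1}$ is nilpotent modulo $\varpi_E$. Together with the determinant, this shows that $\varphi$ has slopes $0,1,2$ on $\Dst(W)$.

Let $\Delta$ act on the line of slope $h$ by $\wt\omega^{n_h}$. The subspace of slopes at most $h$ is stable under $\varphi$, $\Delta$ and monodromy. It is weakly admissible, because its Hodge number is at least $0+\dots+h$, which is its Newton number. So $W$ has a stable flag on whose graded pieces inertia acts by $\wt\omega^{n_h}\varepsilon^{-h}$, starting with the subrepresentation $h=0$. Its reduction is the unique flag of $\rhobar^\vee$, whose graded pieces on inertia are $\omega^{-c-1},\omega^{-b-1},\omega^{-a-1}$ in this order. Therefore $(n_0,n_1,n_2)\equiv\mu$ modulo $p-1$.
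\end{proof}

\section{The local automorphic side}

This section compares $S$ with $S'$ and proves that $S$ does not vanish. It is independent of the previous one.

\subsection{Group algebra operators}

Put $u_1(x)=u(x,0,0)$ and $u_2(x)=u(0,0,x)$. For $m,n\ge0$, with the convention $0^0=1$, define elements of $\cO[\Gamma]$ by
\[
T_i(n)=\sum_{x\in\Fp}[x]^nu_i(x)s_i,\qquad
S(m,n)=\sum_{x,y,z\in\Fp}[x]^m[z]^nu(x,y,z)w_0.
\]
Let $V$ be an $\cO[\Gamma]$-module. The intertwining operator $T_i=T_i(0)$ maps $V^\nu$ to $V^{s_i\nu}$. The elements $S(d,d+l)$ and $S(d+k,d)$ lift $S$ and $S'$, and we denote them by the same letters. The matrix identities
\begin{align*}
u_1(x)s_1\cdot u_2(y)s_2\cdot u_1(z)s_1&=u(x,y+xz,z)w_0,\\
u_2(z)s_2\cdot u_1(y)s_1\cdot u_2(x)s_2&=u(x,y,z)w_0
\end{align*}
give
\begin{equation}\label{eq:braid}
S(m,n)=T_1(m)\,T_2\,T_1(n)=T_2(n)\,T_1\,T_2(m).
\end{equation}

\begin{lm}\label{lm:rankone}
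Suppose that $\nu_i-\nu_{i+1}\equiv h\pmod{p-1}$ with $0<h<p-1$. Then $T_i^2=p$ on $V^\nu$. For $h<n<p-1$ we have $T_i(n)T_i=J\cdot T_i(n-h)$ on $V^\nu$, where $J\in\Zp^\times$ satisfies $J\equiv-(-1)^{\nu_i}\binom nh\pmod p$.
\end{lm}

\begin{proof}
In the $i$-th copy of $\GL_2$ we have $s_iu_i(y^{-1})s_i=u_i(y)s_i\sm{y^{-1}&1\\&-y}$ for $y\ne0$. So for $\xi\in V^\nu$ and any $n\ge0$,
\[
T_i(n)T_i\xi=\Big(\sum_x[x]^n\Big)\xi+(-1)^{\nu_{i+1}}\sum_z\Big(\sum_{y\ne0}[z-y]^n[y]^{-h}\Big)u_i(z)s_i\xi.
\]
If $n=0$, the first term is $p\xi$ and the sums over $y$ vanish. If $h<n<p-1$, the first term vanishes and the sum over $y$ equals $[z]^{n-h}\sum_{y\ne0}[1-y]^n[y]^{-h}$, also when $z=0$. Expanding $(1-y)^n$ shows that this last sum is $-(-1)^h\binom nh$ modulo $p$.
\end{proof}

\begin{prop}\label{prop:identity}
On $V^\eta$ the operator $ST_1$ is a unit multiple of $S(d,d)$. On $V^\chi$ we have $S'T_2T_1=p\kappa S$, where $\kappa\in\Zp^\times$ and $\kappa\equiv(-1)^k\,l/k\pmod p$.
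\end{prop}

\begin{proof}
Use the first factorization in \eqref{eq:braid} for $S$ and the second for $S'$. Lemma~\ref{lm:rankone} gives $ST_1=J\,S(d,d)$ and $S'T_2=J'\,S(d,d)$ on $V^\eta$, where
\[
\kappa:=\frac{J'}{J}\equiv(-1)^l\,\frac{\binom{p-l}{k}}{\binom{p-k}{l}}
\equiv(-1)^k\,\frac{\binom{k+l-1}{k}}{\binom{k+l-1}{l}}=(-1)^k\,\frac lk\pmod p.
\]
As $T_1V^\chi\subset V^\eta$, we get $S'T_2T_1=\kappa ST_1^2=p\kappa S$ on $V^\chi$.
\end{proof}

\subsection{Principal series in characteristic $p$}\label{sec:ps}

Let $P(\nu)=\Ind_{B(\Fp)}^\Gamma\nu$ over $\F$, with $\Gamma$ acting by right translation. Let $f_\nu\in P(\nu)$ be supported on $B(\Fp)$ with $f_\nu(1)=1$. Evaluation at $f_\nu$ identifies $\Hom_\Gamma(P(\nu),V)$ with $V^\nu$ for any $\F[\Gamma]$-module $V$. Let $F(\nu)$ be the irreducible representation of $\Gamma$ whose highest weight is congruent to $\nu$ modulo $p-1$ and has consecutive differences in $[0,p-2]$. We use three standard facts, in which $\nu$ is regular.

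\begin{enumerate}
\item[(P1)] The only irreducible $V$ with $V^\nu\ne0$ is $F(\nu)$ (\cite[Theorem 3.10]{Herzig}, \cite[\S2.1]{EGH}). So a non-zero $\nu$-eigenvector generates a representation that has $F(\nu)$ as a quotient.
\item[(P2)] The vectors $T_1T_2f_\nu$ and $T_2T_1f_\nu$ are non-zero, being sums of functions with disjoint supports. The vector $T_1T_2T_1f_\nu$ generates the socle $F(w_0\nu)$ of $P(\nu)$ \cite[\S7]{CarterLusztig}.
\item[(P3)] Suppose that $\nu\sim(x,y,z)$ with $x>y>z>x-p+1$. Then $P(\nu)$ is multiplicity free of length nine. Its factors are the $F(\lambda)$ for the six permutations $\lambda$ of $(x,y,z)$, and the $F(\lambda-\theta)$ for the three cyclic permutations $\lambda$ of $(x,y,z)$. This is a case of Jantzen's formula \cite[\S5]{Herzig}; the list is written out in \cite[Proposition 2.2.2]{Le}.
\end{enumerate}

\begin{prop}\label{prop:nonvanishing}
Let $V$ be a quotient of $P(\chi)$ with socle $F(\mu)$, and let $\xi$ be the image of $f_\chi$. Then $S\xi$ is a non-zero element of $V^\mu$.
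\end{prop}

\begin{proof}
Let $X=(X_1,X_2,X_3)$ be a row and $Y$ a column of three variables. Let $\Gamma$ act on $\F[X,Y]$ by $(gQ)(X,Y)=\det(g)^{-b}Q(Xg,g^{-1}Y)$. This action commutes with multiplication by $q=\sum X_iY_i$ and with the operator $\partial=\sum\partial_{X_i}\partial_{Y_i}$. If $Q$ is homogeneous of total degree $m$, then $\partial(qQ)=q\,\partial Q+(m+3)Q$. By induction,
\begin{equation}\label{eq:commute}
\partial^n(qQ)=q\,\partial^nQ+n(m+4-n)\,\partial^{n-1}Q.
\end{equation}
Let $R$ be the space of polynomials of bidegree $(p-1-k,\,p-1-l)=(d+l-1,\,d+k-1)$. There is a $\Gamma$-equivariant map $\mathrm{ev}:R\to P(\eta)$, given by
\[
\mathrm{ev}(Q)(g)=\det(g)^{-b}\,Q(\text{last row of }g,\ \text{first column of }g^{-1}).
\]
At $g=w_0u(x,y,z)$ the two arguments are $(1,x,y)$ and $(xz-y,-z,1)$. Put
\[
Z=X_1^{l-1}Y_3^{k-1},\qquad Q_0=Z\cdot(X_2Y_2)^d\in R.
\]

\emph{Step 1: $\mathrm{ev}(Q_0)=\pm S(d,d)f_\eta$.} Both functions vanish outside the open Bruhat cell, which is the locus $X_1Y_3\ne0$. At $w_0u(x,y,z)$ the value of $\mathrm{ev}(Q_0)$ is $(-1)^{b+d}(xz)^d$. The value of $S(d,d)f_\eta$ there is $(xz)^d$, since only the term $u(x,y,z)^{-1}=u(-x,xz-y,-z)$ contributes.

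\emph{Step 2: if $Q\in\ker(\mathrm{ev})$ has weight $\mu$ for the diagonal torus of $\Gamma$, then $q$ divides $\partial^dQ$.} A monomial $X^\alpha Y^\beta\in R$ has weight $\mu$ when $\alpha-\beta\equiv(l-1,0,1-k)$ modulo $p-1$. As $l-(p-1)\le\alpha_i-\beta_i\le(p-1)-k$, this congruence is an equality. So $Q=Z\cdot H(X_1Y_1,X_2Y_2,X_3Y_3)$ for a form $H$ of degree $d$. Since $\mathrm{ev}(Q)=0$, we have $H(xz-y,-xz,y)=0$ for all $x,y,z\in\Fp$. These are all the $\Fp$-points of the plane where the coordinates sum to zero. As $d<p$, the form $H$ vanishes identically on that plane, so $q$ divides $Q$. The quotient has degree $p+d-4$, and the claim follows from \eqref{eq:commute} with $n=d$.

\emph{Step 3: conclusion.} We have $\partial^dQ_0=(d!)^2Z$, and the class of $Z$ in $\F[X,Y]/(q)$ is a non-zero $\mu$-eigenvector for $B(\Fp)$. By (P1), the operator $\partial^d$ modulo $q$ therefore induces a surjection $\psi:\F[\Gamma]Q_0\to F(\mu)$ with $\psi(Q_0)\in F(\mu)^\mu$. The torus acts semisimply, so by Step 2 the image under $\psi$ of $\F[\Gamma]Q_0\cap\ker(\mathrm{ev})$ has no vector of weight $\mu$. This image is then zero, and by Step 1 the map $\psi$ factors through $\F[\Gamma]S(d,d)f_\eta$.

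The map $P(\chi)\to P(\eta)$ with $f_\chi\mapsto T_1f_\eta$ sends $Sf_\chi$ to a unit multiple of $S(d,d)f_\eta$, by Proposition~\ref{prop:identity}. Hence $N=\F[\Gamma]Sf_\chi$ has a quotient $N/N'\cong F(\mu)$ in which $Sf_\chi$ is a non-zero $\mu$-eigenvector. By multiplicity one, $F(\mu)$ is a factor of neither $N'$ nor $P(\chi)/N$. Every non-zero subrepresentation of $V$ contains $F(\mu)$, so $N'$ maps to zero in $V$ and $N$ does not. Thus $N/N'$ embeds in $V$, with $Sf_\chi$ mapping to $S\xi$.
\end{proof}

\subsection{$U_p$-operators}\label{sec:Up}

Let $V$ be a smooth representation of $\GL_3(\Qp)$ over $\cO$. The algebra $\cO[\Gamma]$ acts on the vectors fixed by $\ker(K\to\Gamma)$. The operators
\[
U_1=\sum_{x,y\in\Zp/p}\sm{p^{-1}&&\\&1&\\&&1}\sm{1&&\\x&1&\\y&&1},\qquad
U_2=\sum_{x,y\in\Zp/p}\sm{p^{-1}&&\\&p^{-1}&\\&&1}\sm{1&&\\&1&\\x&y&1}
\]
preserve each $V^\nu$. The element $\Pi$ normalizes $I$ and maps $V^\chi$ bijectively onto $V^{\chi'}$. Multiplying out the matrices term by term gives, on $V^{I_1}$,
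\begin{equation}\label{eq:Up}
\Pi U_1=T_2T_1,\qquad\Pi^2U_2=T_1T_2,\qquad T_1\Pi=\Pi T_2.
\end{equation}

\section{Local-global compatibility}

We now combine the two local sections to prove Theorem~\ref{thm:main}.

\subsection{Automorphic forms on unitary groups}\label{sec:forms}

Let $G_{/F^+}$ be a unitary group in three variables that splits over $F$ and is compact at infinity. Fix an integral model that is reductive at the places split in $F$. The place $w$ identifies $G(F_v^+)$ with $\GL_3(\Qp)$ and its integral points with $K$. Let $U=U^vK$ be a compact open subgroup of $G(\mathbb A^\infty_{F^+})$ that is unramified above $p$ and sufficiently small. The latter means that all the finite groups $g^{-1}G(F^+)g\cap U$ have order prime to $p$.

Let $V'$ be a Serre weight at the places $v'|p$, $v'\ne v$, with highest weights in the lowest alcove. It is the reduction of an $\cO$-lattice $\wt V'$ in an algebraic representation. For a coefficient module $A$, let $S(U,A)$ be the space of functions $f:G(F^+)\backslash G(\mathbb A_{F^+}^\infty)\to A$ with $f(gh)=h_p^{-1}f(g)$ for $h\in U$. Put $S(U^v,A)=\varinjlim_{U_v}S(U^vU_v,A)$.

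Let $\cP$ be a cofinite subset of the places $w'\nmid p$ of $F$ that are split over $F^+$ and at which $U$ and $\rbar$ are unramified. Let $\T^{\cP}$ be the polynomial $\cO$-algebra on the usual Hecke operators $T_{w'}^{(j)}$, $w'\in\cP$. The maximal ideal $\m=\m_{\rbar}$ has residue field $\F$ and is defined by
\begin{equation}\label{eq:hecke}
\det\big(1-\rbar^\vee(\mathrm{Frob}_{w'})X\big)\equiv\sum_{j=0}^3(-1)^j(\mathbf Nw')^{\binom j2}T_{w'}^{(j)}X^j\pmod\m.
\end{equation}
Put $\cS=S(U^v,\wt V')_\m$ and $\Sbar=S(U^v,V')_\m$, so that $\pi=\Sbar[\m]\ne0$. We use two global facts.

\begin{enumerate}
\item[(G1)] The module $\cS$ is torsion free, each $\cS^\nu$ is finite over $\cO$, and $\cS^\nu/\varpi_E=\Sbar^\nu$. The functor $\Hom_K(-,\Sbar)$ is exact on finite $\F[\Gamma]$-modules. These statements hold because $S(U,A)$ is a finite direct sum of invariants of $A$ under groups of order prime to $p$, and likewise at smaller levels.
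\item[(G2)] The space $\cS\otimes_\cO\overline\Q_p$ is a direct sum of irreducible admissible representations $\sigma$ of $\GL_3(\Qp)$, on each of which $\T^{\cP}$ acts by a character. There is a lift $r_\sigma$ of $\rbar^\vee$ whose Frobenius polynomials are given by this character as in \eqref{eq:hecke}. At $w$ it is potentially semistable with Hodge--Tate weights $0,1,2$, and its Frobenius-semisimplified Weil--Deligne representation is $\mathrm{rec}(\sigma\otimes|\det|^{-1})$. This is classical local-global compatibility; see \cite[\S\S7.1--7.2]{EGH}.
\end{enumerate}

Theorem~\ref{thm:main} may be checked after a finite extension of $E$. So we assume that the finitely many $r_\sigma$ with $\sigma^{I_1}\ne0$ are defined over $\cO$.

\begin{lm}\label{lm:classical}
Let $\sigma$ be as in \textup{(G2)}, with $\sigma^\nu\ne0$. Then $r_\sigma|_{G_{F_w}}$ is a lift of type $\nu$. If $\nu$ is regular, then on $\sigma^\nu$ we have
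\[
U_1=\frac{p^2}{\alpha(\nu_1)},\qquad U_2=\frac{p^3}{\alpha(\nu_1)\alpha(\nu_2)}.
\]
\end{lm}

\begin{proof}
The space $\sigma^\nu$ maps isomorphically to the $\nu$-eigenspace of the Jacquet module \cite[Theorem 7.7, Remark 7.8]{Roche}. So $\sigma$ embeds in the unnormalized induction from $B(\Qp)$ of some $\psi_1|\cdot|^2\otimes\psi_2|\cdot|\otimes\psi_3$ with $\psi_i|_{\Zp^\times}=\wt\omega^{\nu_i}$. By (G2), the semisimplified Weil group representation attached to $r_\sigma$ at $w$ is $\bigoplus\psi_i$. This gives the type.

If $\nu$ is regular it also gives $\alpha(\nu_i)=\psi_i(p)$, as $p$ is a norm from $L$. In that case $\sigma^\nu$ is the line spanned by a function $f$ supported on $B(\Qp)I$. Only the term $x=y=0$ contributes to $(U_if)(1)$, and the formulas follow.
\end{proof}

\subsection{Serre weights}

By (G1), $\cS^\nu\ne0$ if and only if some Jordan--H\"older factor of $P(\nu)$ embeds in $\Sbar$. By Lemma~\ref{lm:classical} and Proposition~\ref{prop:types}, this can happen only if $\nu\sim\eta$ or $\nu\sim\mu$.

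\begin{lm}\label{lm:lower}
A Jordan--H\"older factor of $P(\chi)$ that embeds in $\Sbar$ is one of $F(\mu)$, $F(\chi)$, $F(\chi')$, $F(w_0\eta)$.
\end{lm}

\begin{proof}
By (P3), the factors other than the last three are $F(\lambda)$ and $F(\lambda-\theta)$, where $\lambda$ is a cyclic permutation of $\eta$. Again by (P3), which applies by \eqref{eq:generic}, these are factors of $P(\lambda+\theta)$ and $P(\lambda-\theta)$ respectively. Up to $\sim$, the six triples $\lambda\pm\theta$ are the six triples $\eta+\delta$ with $\delta$ a permutation of $\theta$. By \eqref{eq:generic} they are inequivalent to each other and to $\eta$. Only $\eta-\theta=\mu$ is allowed.
\end{proof}

\begin{lm}\label{lm:nonzero}
The spaces $\cS^\chi$ and $\pi^\chi$ are non-zero.
\end{lm}

\begin{proof}
The ideal $\m$ acts nilpotently on $\Sbar^\chi$, so it suffices to treat $\cS^\chi$. Since $\Sbar^{I_1}\ne0$, some $\cS^\nu$ is non-zero. If $\nu\sim\eta$, we are done, because $P(\nu)$ and $P(\chi)$ have the same factors.

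Otherwise $\nu\sim\mu$, and for the same reason $\Sbar^{w_0\mu}\ne0$. By Proposition~\ref{prop:types} and Lemma~\ref{lm:classical}, all eigenvalues of $U_1$ and $U_2$ on $\cS^{w_0\mu}$ are units. So both are invertible on $\Sbar^{w_0\mu}$. By \eqref{eq:Up}, the operator $T_2$ is injective on this space, and hence so is $T_1T_2T_1=\Pi T_2U_1$. By (P2), $F(\mu)$ embeds in $\Sbar$. It is a factor of $P(\chi)$, so $\cS^\chi\ne0$.
\end{proof}

\subsection{The Hecke action at $p$}

\begin{prop}\label{prop:hecke}
Assume that $\FL(\rhobar)\notin\{0,\infty\}$.
\begin{enumerate}
\item[(i)] There is $\gamma\in\T^{\cP}$, congruent to $\FL(\rhobar)$ modulo $\m$, such that $p\Pi=T_2T_1\gamma$ on $\cS^\chi$.
\item[(ii)] The operators $U_1$ and $U_2$ act on $\cS^\chi$ as elements of $\m$.
\item[(iii)] The weight $F(\chi)$ does not embed in $\Sbar$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\T$ be the image of $\T^{\cP}$ in $\End(\cS^\chi)$. By (G2) it is a local subalgebra of finite index in some $\cO^n$. The corresponding $n$ Galois representations give a representation $G_F\to\GL_3(\cO^n)$, whose traces lie in $\T$ by Chebotarev's theorem. Since $\rbar$ is absolutely irreducible, it descends to a lift of $\rbar^\vee$ over $\T$ \cite[Th\'eor\`eme 2]{Carayol}. Theorem~\ref{thm:galois} applies to its restriction to $G_{F_w}$. So $\gamma=\alpha(-b)/p$ is a unit of $\T$ reducing to $\FL(\rhobar)$, and $p^2/\alpha(-c)\in\m_\T$. By Lemma~\ref{lm:classical},
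\[
U_1=p\gamma^{-1},\qquad U_2=\gamma^{-1}\cdot p^2/\alpha(-c)\qquad\text{on }\cS^\chi.
\]
This proves (ii). It also proves (i), by \eqref{eq:Up}, once $\gamma$ is lifted to $\T^{\cP}$.

Apply $T_1T_2$ to (i) and use $T_i^2=p$. This gives $T_1T_2\Pi=p\gamma$ on $\cS^\chi$. As $\Pi\cS^\chi=\cS^{\chi'}$, it follows from (G1) that $T_1T_2$ kills $\Sbar^{\chi'}$. So every $K$-map $P(\chi')\to\Sbar$ kills the subrepresentation $N$ generated by $T_1T_2f_{\chi'}$. By exactness, $\Hom_K(N,\Sbar)=0$. But $T_1T_2f_{\chi'}$ is a non-zero $\chi$-eigenvector, so $F(\chi)$ is a quotient of $N$. This proves (iii).
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space $\pi^\chi$ is non-zero by Lemma~\ref{lm:nonzero}, and $U_1,U_2$ kill it by Proposition~\ref{prop:hecke}(ii). By Propositions~\ref{prop:hecke}(i) and~\ref{prop:identity},
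\[
pS'\Pi=S'T_2T_1\gamma=p\kappa S\gamma\qquad\text{on }\cS^\chi.
\]
Cancel $p$, reduce modulo $\varpi_E$, and restrict to $\pi^\chi$, where $\gamma$ acts as $\FL(\rhobar)$. The result is the required identity
\[
S'\Pi=(-1)^k\,\frac lk\,\FL(\rhobar)\,S.
\]
The constant is non-zero. So it remains to show that, for non-zero $\xi\in\pi^\chi$, the vector $S\xi$ is non-zero and lies in $\pi^\mu$.

The $K$-representation $V$ generated by $\xi$ is a quotient of $P(\chi)$. By \eqref{eq:Up}, the vectors $T_2T_1f_\chi$ and $T_1T_2f_\chi$ map to zero in $V$. They are non-zero eigenvectors with characters $\chi'$ and $w_0\eta$. By (P1) and multiplicity one, neither $F(\chi')$ nor $F(w_0\eta)$ is a factor of $V$. By Lemma~\ref{lm:lower} and Proposition~\ref{prop:hecke}(iii), the socle of $V$ is therefore $F(\mu)$. Proposition~\ref{prop:nonvanishing} completes the proof.
\end{proof}

\begin{rk}
The operators $S,S'$ depend on $(a,b,c)$ modulo $p-1$, and this triple is also determined by $\pi$. Indeed $\pi^{w_0\mu}\ne0$, since $F(\mu)$ embeds in $\Sbar$. By Lemma~\ref{lm:classical}, Proposition~\ref{prop:types} and the first assertion of Theorem~\ref{thm:galois}, it is the only non-zero eigenspace $\pi^\nu$ on which $U_1$ and $U_2$ are both invertible.
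\end{rk}

\appendix
\section{Conventions in integral $p$-adic Hodge theory}\label{sec:appendix}

We explain how the two results quoted in \S\ref{sec:kisin} are obtained in the form stated there. Let $\mathcal R=\cO_{\mathbb C_p}^\flat$, and embed $\Fp[[u]]$ in $\mathcal R$ by sending $u$ to $\varpi^\flat=(\varpi_n)_n$.

\subsection{On Theorem~\ref{thm:kisin}}

Kisin works over $L$, without coefficients or descent data. From $\Dst(W)$ he constructs a $\varphi$-module $\mathcal M$ on the open unit disc, with fibre $\Dst(W)$ at $u=0$ and with the stated elementary divisors \cite[\S1.2]{Kisin}. It descends to $\Zp[[u]][1/p]$, uniquely and functorially \cite[\S1.3]{Kisin}. The comparison with the Galois representation, and the functorial lattice attached to $W$, are in \cite[\S2.1]{Kisin}; we have dualized to make the functor covariant. The ring $\cO$ acts by functoriality, and $\fM(W)$ is free over the regular local ring $\cO[[u]]$ because it has depth two.

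The construction of $\mathcal M$ involves only the filtered module, the Eisenstein polynomial $t+p$, and a formal logarithm $\ell_u$ of $u$. The polynomial is fixed by $\Delta$, and we let $\Delta$ fix $\ell_u$. Then $\Delta$ acts diagonally on $\mathcal M$, compatibly with its action on the fibre $\Dst(W)$. By uniqueness it preserves $\fM(W)[1/p]$. The comparison with $W$ is induced by $u\mapsto[\varpi^\flat]$ and $\ell_u\mapsto\log[\varpi^\flat]$, and these maps are $G_\infty$-equivariant. So this action of $\Delta$ agrees with the one on $D(W)$, and it preserves $\fM(W)=\fM(W)[1/p]\cap D(W)$. See \cite{CL} and \cite{LLLM} for Kisin modules with tame descent data in general.

\subsection{On Proposition~\ref{prop:FL}}

We recall the argument, since its normalization affects the constant in Theorem~\ref{thm:main}. Take $\F=\Fp$; the general case follows by restriction of scalars, using an $\F$-linear splitting of the filtration.

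For weights in $[0,p-2]$, the functor $\Tcris$ is given by homomorphisms of filtered $\phi$-modules into $\mathrm A_{\mathrm{cris}}/(p,\Fil^p)=\mathcal R/t^p$ (see \cite{FL}, \cite{Wach}). There $\Fil^i=t^i\mathcal R/t^p$ and $\phi_i(t^iy)=y^p$. No sign appears, because $t$ is a system of roots of $-p$, so that $\varphi([t]+p)/p\equiv1$ modulo $(p,\Fil^p)$.

Write $t^m=\diag(t^{m_j})$. An element of $\Tcris(M)$ sends the $j$-th basis vector to $t^{m_j}y_j$, where $y_j\in\mathcal R$ is defined modulo $t^{p-m_j}$ and the row $y$ satisfies $\varphi(y)\equiv y\,t^m\Phi\pmod{t^p}$. The representative $y+z\,t^{p-m}$ satisfies this equation exactly if and only if
\[
z\Phi=t^{-p}\big(\varphi(y)-y\,t^m\Phi\big)+\varphi(z)\,t^{p(p-1-m)}.
\]
Since $m_j\le p-2$, successive approximation gives a unique solution $z$ with entries in $\mathcal R$. Conversely, all exact solutions $y$ over $\mathcal R[1/t]$ are integral, and separable over $\Fp((t))$. So as a representation of $G_\infty$, the space $\Tcris(M)$ consists of the $\varphi$-equivariant linear maps to $\Fp((t))^{\mathrm{sep}}$ from the $\varphi$-module with matrix $t^m\Phi$. Dualizing and extending scalars to $\Fp((u))$ gives the proposition.

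\end{document}
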